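\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\lle}{\trianglelefteq}
\newcommand{\llt}{\vartriangleleft}
\newcommand{\lbot}{\underline{\ell}}
\newcommand{\bk}{\bm{k}}
\newcommand{\pool}{{\vee}\bm{k}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\E}{\mathbb{E}}

\title{Efficient Mechanisms under Awareness of Unawareness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Pram and Schipper (2025) implement efficient outcomes under pooled awareness, provided that each agent acts as if nobody could be aware of anything she is not. We remove this proviso. For every finite lattice of awareness levels, a two-stage mechanism makes it strictly better to disclose all awareness than to conceal some, under any conjecture about unknown contingencies with finite expected stakes. The mechanism retains conditional dominance and runs no deficit. With three or more agents, its payments for awareness sum to zero. The only choice that depends on beliefs is one number, which does not affect the allocation. We then characterize when this number can be dropped. If the designer knows nothing about the stakes in advance, a belief-free efficient mechanism without deficit exists if and only if the number of agents exceeds the breadth of the lattice. In the remaining cases we determine the smallest deficit exactly.
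\end{abstract}

\section{Introduction}

Mechanisms that pool awareness are useful because participants have thought of different things. A participant who understands this will suspect that others have thought of something she has not. She cannot say what it is, but she can worry about how it combines with what she knows. A contractor may see no harm in mentioning a soil problem, and still fear that a rival who hears of it will recognize an application for some method of his own. This paper studies efficient mechanisms for agents who are aware of their unawareness in this sense.

Our starting point is the main theorem of \citet{PS2025a}. In their dynamic elaboration Vickrey-Clarke-Groves (VCG) mechanisms, truth-telling is conditionally dominant and leads to an outcome that is efficient at the join of all agents' awareness levels. With Clarke transfers there is no deficit. Conditional dominance, however, compares strategies only in the game that the agent can describe, and in that game nobody is aware of anything she is not. We show by example that an arbitrarily small suspicion to the contrary can make truth-telling suboptimal.

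An outside sponsor could repair this by paying everybody enough for each increase in pooled awareness. A repair without a sponsor meets two obstacles. First, the designer is unaware too. A penalty for silence must be set from what has been disclosed, while the gain from silence depends on what has not. Second, when awareness levels are incomparable, all agents may hold an indispensable piece at the same time. Each must then be rewarded, and nobody is left to pay.

Theorem~\ref{thm:main} overcomes both obstacles, for every finite lattice and any number $n\ge2$ of agents. Each agent discloses an awareness level and chooses a limit up to which she is insured against the consequences of disclosure. The others underwrite this insurance in a way that does not discourage their own disclosure. Whatever an agent conjectures, as long as expectations are finite, concealment is never a best reply, and after full disclosure it is dominant to report her payoff type truthfully. The payments for awareness sum to zero if $n\ge3$ and to at most zero if $n=2$. Truth-telling remains conditionally dominant, so the guarantees in Theorems~1 and~2 of \citet{PS2025a} are preserved. With two agents, exact budget neutrality is impossible.

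The best limit depends on the agent's conjecture. One would prefer a single strategy that is optimal under all conjectures, which we call hindsight dominant. Theorem~\ref{thm:deficit} says exactly when this is compatible with efficiency and no deficit, allowing mechanisms with any number of stages. The stakes at the pooled level must admit a bound computed from what some $n-1$ agents have disclosed. If stakes are unrestricted, this means that $n$ exceeds the breadth of the lattice. If awareness levels are sets of items and at most $q$ items interact, it means that $n>q$. Theorem~\ref{thm:least} gives the smallest deficit under unrestricted stakes. For sets of items, there need be no deficit unless every agent is the only one aware of some item. In that case the deficit is one full stake for each item of which exactly one agent is aware.

Section~\ref{sec:model} presents the model and the example, and Section~\ref{sec:eff} proves the main theorem. Sections~\ref{sec:bb} and~\ref{sec:pc} treat budget balance and participation. Section~\ref{sec:disc} discusses scope and limitations.

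\subsection{Related Literature}

The payoff type spaces and the idea of adding awareness bonuses to the transfers of \citet{Clarke1971} and \citet{Groves1973} are taken from \citet{PS2025a,PS2025b}, who build on \citet{HMS2006}. They discuss awareness of unawareness in connection with participation and leave its formal treatment open. \citet{HS2020} study the elicitation of design flaws in procurement. The closest antecedent of our negative results is \citet[Section~4.3]{Piermont2024}. He gives a two-agent example in which incomparable awareness rules out efficient truthful revelation, because both agents cannot receive their rents at once. We allow transfers and find the exact boundary and the exact cost of this phenomenon.

Our conjectures are in the spirit of the virtual moves of \citet{HR2014}. See \citet{KV2017} and \citet{Schipper2024} for decision-theoretic and epistemic models of awareness of unawareness. Since awareness can be concealed but not invented, it resembles evidence \citep{GL1986}, and it is known that large enough rewards elicit reports that can be distorted in one direction only \citep{KS2024}. Balancing a budget by charging one agent's reward to the others goes back to \citet{AGV1979}. \citet{BCS2021} balance rewards for evidence with three or more agents, in a setting where the designer knows the state space. Our lower bounds add incentive constraints along paths, as in \citet{Rochet1987}. All proofs below are self-contained.

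\section{Model}\label{sec:model}

\subsection{Payoff Types with Unawareness}

There is a set $I$ of $n\ge2$ agents. An \emph{environment} $E$ has the following ingredients. Awareness levels form a finite lattice $(L,\lle)$ with least element $\lbot$. Write $\llt$ for the strict order and $L(\ell):=\{c\in L:c\lle\ell\}$. Agent $i$ has disjoint nonempty payoff type spaces $T_i^\ell$, $\ell\in L$, linked by commuting surjective projections from higher to lower levels. Put $\bm T^\ell:=\prod_iT_i^\ell$. The outcomes feasible at level $\ell$ form a nonempty set $X^\ell$. Type $t_i\in T_i^\ell$ attaches a value $v_i(x,t_i)$ to each $x\in\bigcup_{c\lle\ell}X^c$, and utility is value plus money received. For each $\bm t\in\bm T^\ell$, we assume that $\sum_iv_i(\cdot,t_i)$ has a maximizer on $X^\ell$, and we call the maximizers \emph{efficient}.

Each level also carries a number $B(\ell)>0$, weakly increasing in $\ell$. We say that $B$ \emph{bounds the stakes} if $|v_i(x,t_i)-v_i(x',t_i)|\le B(\ell)$ for all $i$, $\ell$, $t_i\in T_i^\ell$, and $x,x'$. Let $h(\ell)$ be the number of steps in a longest chain from $\lbot$ to $\ell$, and let $M(\ell):=h(\ell)B(\ell)$. Then
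\begin{equation}\label{eq:hM}
\ell'\llt\ell\quad\Longrightarrow\quad h(\ell)\ge h(\ell')+1\ \text{ and }\ M(\ell)\ge M(\ell')+B(\ell).
\end{equation}

Nature gives agent $i$ a type at the top level and an awareness level $\ell_i$. At any time she perceives the projection of her type to her current level. She can disclose any level below or equal to her own. On hearing a level, she joins it with her own. For $\bk\in L^I$, write
\[
\pool:=\bigvee_{j\in I}k_j,\qquad \kappa_i:=\bigvee_{j\ne i}k_j .
\]

Someone with awareness $\ell$ sees only the restriction $E|\ell$ of all these data to $L(\ell)$. We therefore fix a \emph{domain} of possible environments. An object attached to level $\ell$, or to reports with join $\ell$, is \emph{local} if it depends on the environment only through $E|\ell$. All mechanisms must be local, since a designer cannot use what nobody has told her.

A \emph{rule} $(f_0,p)$ assigns to each $\bm s\in\bm T^\ell$, locally, an outcome $f_0(\bm s)\in X^\ell$ and transfers $p_i(\bm s)$ to the agents. Put $w_i(\bm s,t_i):=v_i(f_0(\bm s),t_i)+p_i(\bm s)$. In a \emph{VCG rule}, $f_0$ is efficient and $p_i(\bm s)=\sum_{j\ne i}v_j(f_0(\bm s),s_j)+y_i^\ell(\bm s_{-i})$. The \emph{Clarke rule} has $y_i^\ell(\bm s_{-i})=-\sup_{x\in X^\ell}\sum_{j\ne i}v_j(x,s_j)$, so that $p_i\le0$.

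\begin{definition}
A rule is \emph{admissible} if, for all $i$, $\ell$, $t_i\in T_i^\ell$, and $\bm s\in\bm T^\ell$,
\begin{align}
w_i((t_i,\bm s_{-i}),t_i)&\ge w_i(\bm s,t_i),\label{eq:A1}\\
w_i((t_i,\bm s_{-i}),t_i)+B(\ell)&\ge w_i(\bm s',t_i)\quad\text{for all }\ell'\llt\ell\text{ and }\bm s'\in\bm T^{\ell'}.\label{eq:A2}
\end{align}
\end{definition}

\subsection{Failure of the Dynamic Elaboration Clarke Mechanism}

In the mechanisms of \citet{PS2025a}, agents report types repeatedly. After each round, the join of the reported levels is announced, and all must elaborate their reports to at least that level. When no report changes, a VCG rule is applied. If one agent reported the final level $\ell$ strictly before all others, they jointly pay her a bonus $m_i(\ell)$. Here $m_i(\lbot)=0$, and $m_i(\ell)$ is the larger of zero and
\[
\max_{\ell'\llt\ell,\ \bm s'\in\bm T^{\ell'},\ \bm t\in\bm T^\ell}\big[m_i(\ell')+w_i(\bm s',t_i)-w_i(\bm t,t_i)\big].
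\]
Admissibility asks no more than that these bonuses be finite.

\begin{lemma}\label{lem:adm}
\emph{(i)} A VCG rule with finite bonuses is admissible for $B(\ell):=1+\max_{i,\,c\lle\ell}m_i(c)$. \emph{(ii)} If $B$ bounds the stakes, the Clarke rule is admissible, and a truthful agent obtains $w_i\ge\inf_xv_i(x,t_i)$.
\end{lemma}

\begin{proof}
Under a VCG rule, $w_i(\bm s,t_i)$ is the welfare of $f_0(\bm s)$ at $(t_i,\bm s_{-i})$ plus a term independent of $s_i$. This gives~\eqref{eq:A1}. In (i), \eqref{eq:A2} follows from the definition of $m_i(\ell)$ and $m_i(\ell')\ge0$. In (ii), the truthful payoff is
\[
\max_{x\in X^\ell}\Big[v_i(x,t_i)+\sum_{j\ne i}v_j(x,s_j)\Big]-\sup_{x\in X^\ell}\sum_{j\ne i}v_j(x,s_j)\ \ge\ \inf_xv_i(x,t_i).
\]
Since $p_i\le0$, no reports give more than $\sup_xv_i(x,t_i)$. This gives~\eqref{eq:A2}.
\end{proof}

\noindent\textbf{Example 1.} One good is to be allocated to one of two agents. The levels are the subsets of $\{a,b\}$, and all type spaces are singletons. The agents value the good at $(2,1)$ at levels $\emptyset$, $\{a\}$, and $\{b\}$, and at $(2,3)$ at level $\{a,b\}$. With Clarke transfers, the bonuses at $\{a\}$ and $\{b\}$ are zero. Let agent~1 be aware of $a$, and let agent~2 be truthful.

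If agent~2's level is $\emptyset$ or $\{a\}$, agent~1 earns $1$ whether or not she mentions $a$. Now suppose his level is $\{b\}$. If she is truthful, both first report $\{a,b\}$ in round two. No bonus is paid, she loses the good, and she earns $0$. If she never mentions $a$, the final level is $\{b\}$ and she earns $1$. So truth-telling is not optimal once she gives positive probability to the thought ``he knows of something which, together with $a$, raises his value to $3$,'' and the remaining probability to the first two cases. This thought does not require her to know what $b$ is.\hfill$\Box$

\subsection{Disclosure Mechanisms and Conjectures}

\begin{definition}[Disclosure mechanism]
Fix a rule $(f_0,p)$, a set $G$ of auxiliary messages with a default element $0$, and local \emph{awareness transfers} $a_i(\bk,\bm g)$.
\begin{itemize}
\item[] Stage 1: Each agent privately sends a level $k_i\lle\ell_i$ and a message $g_i\in G$. The mediator announces $\ell=\pool$ and nothing else.
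\item[] Stage 2: Each agent reports some $s_i\in T_i^\ell$. The outcome is $f_0(\bm s)$, and agent $i$ receives $p_i(\bm s)+a_i(\bk,\bm g)$.
\end{itemize}
The mechanism is \emph{plain} if $G=\{0\}$, and \emph{budget neutral} if $\sum_ia_i=0$ identically. It has \emph{no deficit} if the total transfer to the agents is never positive.
\end{definition}

Fix agent $i$, her level $\ell_i$, the part $E|\ell_i$ that she sees, and her perceived type. A \emph{scenario} consists of
\begin{itemize}
\item an environment in the domain whose restriction to $\ell_i$ is $E|\ell_i$;
\item the others' messages $(\bk_{-i},\bm g_{-i})$, and their reports $\bm s_{-i}(\ell)\in\prod_{j\ne i}T_j^\ell$ after each possible announcement $\ell$;
\item a type $t_i\in T_i^{\ell^*}$ that projects to her perceived type, where $\ell^*:=\ell_i\vee\kappa_i$.
\end{itemize}
Whatever she sends, her awareness after the announcement is $\ell^*$. She then learns $t_i$, and we evaluate all her strategies with this type. Any suspicion she retains about matters that nobody has raised is part of $v_i(\cdot,t_i)$. Levels outside $L(\ell_i)$ serve her as placeholders: she can speculate about their payoff consequences but cannot disclose them.

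A strategy specifies $(k_i,g_i)$ and a report as a function of what she knows in stage~2. It \emph{conceals} if $k_i\llt\ell_i$. Let $\sigma_i^*(g)$ be the strategy that sends $(\ell_i,g)$ and then reports $t_i$. We call $\sigma_i^*(0)$ the \emph{truthful strategy}.

\begin{definition}
A \emph{conjecture} is a countably supported probability distribution over scenarios under which $M(\ell^*)$ and the payoff of the truthful strategy have finite means. The truthful strategy is \emph{conditionally dominant} if it is optimal in every scenario with $\ell^*=\ell_i$ and, after its stage~1 message, reporting $t_i$ is optimal in every scenario. It is \emph{hindsight dominant} if it is optimal in every scenario.
\end{definition}

The scenarios with $\ell^*=\ell_i$ are those that the agent can describe at the outset. So conditional dominance is the solution concept of \citet{PS2025a}, applied to the two stages of our game. Hindsight dominance is stronger, and amounts to optimality under all conjectures. If every agent $i$ plays some $\sigma_i^*(g_i)$ and $f_0$ is efficient, the outcome is efficient at the pooled level $\bigvee_i\ell_i$.

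\section{Efficient Implementation}\label{sec:eff}

We would like to pay each agent $M(\pool)$, since by~\eqref{eq:hM} this outweighs any gain from lowering the pooled level. But the other agents must finance the payment, which gives them a reason to lower that level. We therefore cap the payment at a limit chosen by its recipient. The others' exposure is then known even when they conceal, and it can be offset.

\begin{definition}[Insured disclosure mechanism]
Let $G=[0,\infty)$ and $\gamma(g):=g/(2+2g)$. Agent $i$'s \emph{limit} and \emph{claim} are
\[
C_i:=M(k_i)+g_i,\qquad z_i:=h(k_i)+\min\{C_i,M(\pool)\}-\gamma(g_i).
\]
Her awareness transfer is $a_i:=z_i-q_i$. For $n\ge3$, her \emph{contribution} $q_i$ is
\begin{equation}\label{eq:q}
q_i:=\frac1{n-1}\sum_{j\ne i}\bigg[z_j-C_j\Big(h(k_i)-\frac1{n-2}\sum_{m\ne i,j}h(k_m)\Big)\bigg].
\end{equation}
For $n=2$, it is $q_i:=h(k_j)+C_j$, where $j$ is the other agent.
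\end{definition}

These transfers are local. In~\eqref{eq:q}, the agents other than $j$ share $j$'s claim. They also take part in a zero-sum contest over who discloses more, with a prize scaled by $j$'s limit. Agent $j$ has no stake in that contest.

\begin{theorem}\label{thm:main}
For any domain and any admissible rule, the insured disclosure mechanism has the following properties.
\begin{enumerate}
\item[(i)] For every agent and conjecture, some $\sigma_i^*(g)$ yields a strictly higher expected payoff than every strategy that conceals. After full disclosure, reporting $t_i$ is optimal in every scenario.
\item[(ii)] If $M(\ell^*)$ has a finite second moment, some $\sigma_i^*(g)$ is a best reply. This $g$ can be chosen to depend only on the distribution of $M(\ell^*)-M(\ell_i)$.
\item[(iii)] The truthful strategy is conditionally dominant.
\item[(iv)] If $n\ge3$, the mechanism is budget neutral. If $n=2$, then $a_1+a_2\le0$, with equality when $g_1=g_2=0$.
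\end{enumerate}
In particular, with a VCG rule it implements an efficient outcome under pooled awareness, and with the Clarke rule it does so with no deficit.
\end{theorem}

\begin{proof}
Fix agent $i$ and a scenario. Her contribution $q_i$ does not depend on $g_i$. Let $q_i^*$ be its value when $k_i=\ell_i$. We claim that $q_i\ge q_i^*$ when $k_i\llt\ell_i$. For $n=2$, $q_i$ does not depend on $k_i$. For $n\ge3$, replacing $\ell_i$ by $k_i$ lowers each $z_j$, $j\neq i$, by at most $C_j$, because $\min\{C_j,M(\pool)\}$ stays in $[0,C_j]$. It lowers $C_jh(k_i)$ by at least $C_j$, by~\eqref{eq:hM}. So each square bracket in~\eqref{eq:q} weakly rises, which proves the claim.

Define, scenario by scenario,
\[
w^*:=w_i\big((t_i,\bm s_{-i}(\ell^*)),t_i\big),\qquad Y:=M(\ell^*)-M(\ell_i)\ge0,\qquad U^\circ:=w^*+h(\ell_i)+M(\ell^*)-q_i^* .
\]
Let $U$ be the payoff of an arbitrary strategy, and let $\bm s$ be the resulting reports.

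\emph{Case 1: Full disclosure.} The announcement is $\ell^*$, and $\min\{C_i,M(\ell^*)\}=M(\ell^*)-(Y-g_i)^+$. By~\eqref{eq:A1},
\begin{equation}\label{eq:full}
U\le U^\circ-(Y-g_i)^+-\gamma(g_i),
\end{equation}
with equality if she reports $t_i$.

\emph{Case 2: Concealment.} Let $\ell\lle\ell^*$ be the announcement. Then
\[
w_i(\bm s,t_i)+M(\ell)\le w^*+M(\ell^*).
\]
If $\ell=\ell^*$, this is~\eqref{eq:A1}, since the others hear the same announcement as under full disclosure. If $\ell\llt\ell^*$, it follows from~\eqref{eq:A2} and~\eqref{eq:hM}. Moreover, $z_i\le h(\ell_i)-1+M(\ell)$ and $q_i\ge q_i^*$. Hence
\begin{equation}\label{eq:conceal}
U\le U^\circ-1 .
\end{equation}

Now fix a conjecture. Since $U^\circ$ is the truthful payoff plus $Y$, it has a finite mean. As $U\le U^\circ$, every expected payoff is well defined in $[-\infty,\infty)$. By~\eqref{eq:full}, $\sigma_i^*(g)$ earns $\E U^\circ-\Phi(g)$, where
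\[
\Phi(g):=\E(Y-g)^++\gamma(g).
\]
The function $\Phi$ is continuous, and $\Phi(g)\to\frac12$ as $g\to\infty$ because $\E Y<\infty$. Thus $\Phi(g)<1$ for large $g$. Together with~\eqref{eq:conceal} and the equality case of~\eqref{eq:full}, this proves (i).

If $\E Y^2<\infty$, then
\[
(1+g)\,\E(Y-g)^+\le\E\big[(1+Y)Y\,\mathbf 1_{\{Y>g\}}\big]\longrightarrow0\qquad(g\to\infty).
\]
Since $\gamma(g)=\frac12-\frac1{2(1+g)}$, we get $\Phi(g)<\frac12$ for large $g$. So $\Phi$ attains its minimum, and the minimum is below $\frac12$. By~\eqref{eq:full} and~\eqref{eq:conceal}, any minimizer gives a best reply. This proves (ii).

If $\ell^*=\ell_i$, then $Y=0$ and the truthful strategy earns the upper bound $U^\circ$. With the second sentence of (i), this proves (iii).

For $n\ge3$ and each $j$, we have $\sum_{i\ne j}\sum_{m\ne i,j}h(k_m)=(n-2)\sum_{m\ne j}h(k_m)$. The contest terms in~\eqref{eq:q} therefore cancel when summed over $i$, and $\sum_iq_i=\sum_jz_j$. For $n=2$, we have $z_j\le h(k_j)+C_j=q_i$, with equality if $g_j=0$ because $M(k_j)\le M(\pool)$. This proves (iv). Clarke transfers are nonpositive, so the last statement follows.
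\end{proof}

By (ii), an agent's best limit does not depend on the limits she expects others to choose. So there is no race to name the largest number. If agents expect one another to disclose fully and their conjectures have finite second moments, their best replies confirm this expectation.

\medskip
\noindent\textbf{Example 1 (Continuation).} Let $B=3$ at $\{a,b\}$ and $B=2$ elsewhere. Then $M(\{a\})=2$ and $M(\{a,b\})=6$. If agent~1 gives probability $\pi$ to the unfavorable scenario, $\Phi(g)=\pi(4-g)^++g/(2+2g)$. This is concave on $[0,4]$ and increasing beyond. She chooses $g=0$ if $\pi<1/10$ and $g=4$ if $\pi>1/10$. In both cases she discloses $a$.\hfill$\Box$

\section{Budget Balance}\label{sec:bb}

Theorem~\ref{thm:main} leaves two questions. Is the possible surplus with two agents necessary? And can the limits be dropped, so that the mechanism becomes belief-free? From now on $B$ bounds the stakes, and disclosure mechanisms use the Clarke rule.

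\begin{proposition}\label{prop:two}
Let $n=2$, and let the domain contain all environments on the lattice of subsets of $\{a,b\}$. Consider a budget neutral disclosure mechanism, with any set $G$, in which each agent has a best reply to every single scenario. Then, for some environment and awareness levels, no two strategies that disclose fully are best replies to each other.
\end{proposition}

\begin{proof}
There is one good, and type spaces are singletons. The values are $(2,1)$ at $\emptyset$ and $\{b\}$, $(1,2)$ at $\{a\}$, and $(K,K)$ at $\{a,b\}$, where $K\ge2$. Let $B=K$ at the top and $B=2$ elsewhere. Agent~1 is aware of $a$ and agent~2 of $b$.

Let $A_1$ be the supremum over $g$ of $a_1$ when agent~1 sends $(\{a\},g)$ and agent~2 sends $(\emptyset,0)$. It is finite because agent~1 has a best reply to this scenario, and it is independent of $K$ by locality. Define $A_2$ symmetrically. If agent~1 discloses $a$, agent~2 can send $(\emptyset,0)$ and win the good at price $1$. By budget neutrality he then earns at least $K-1-A_1$. Likewise, agent~1 can secure $K-1-A_2$. Under full disclosure the two payoffs sum to zero. So one agent gains by deviating when $2K-2>A_1+A_2$.
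\end{proof}

\subsection{No Deficit}

We describe the designer's prior knowledge by a class $\K$ of pairs $(L,B)$. The domain consists of all environments with $(L,B)\in\K$. A function of the pair $(L,B)$ and a level $\ell$ is local if it depends only on the restriction of $(L,B)$ to $L(\ell)$.

Our lower bounds are not confined to disclosure mechanisms. A \emph{social choice function} $F$ assigns to each environment, $\bk\in L^I$, and $\bm t\in\bm T^{\pool}$, locally, an outcome $F_0(\bk,\bm t)$ and transfers $F_i(\bk,\bm t)$. It is \emph{efficient} if $F_0(\bk,\bm t)$ is always efficient for $\bm t$. It is \emph{hindsight incentive compatible} if
\begin{equation}\label{eq:IC}
v_i(F_0(\bk,\bm t),t_i)+F_i(\bk,\bm t)\ \ge\ v_i(F_0(\bk',\bm t'),t_i)+F_i(\bk',\bm t')
\end{equation}
whenever $\bk'=(k_i',\bk_{-i})$ with $k_i'\lle k_i$, $\bm t'\in\bm T^{\pool'}$, and $t_j'$ is the projection of $t_j$ for all $j\ne i$.

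Take a mechanism with any number of stages. Suppose each agent has a strategy that does not depend on her conjecture and is optimal in every scenario in which the others follow theirs. Let $F$ record the result of these strategies when the awareness levels are $\bk$. Nobody becomes aware of more than $\pool$, so $F$ is local. An agent at level $k_i$ can imitate any type at a level $k_i'\lle k_i$, so $F$ satisfies~\eqref{eq:IC}. The lower bounds also cover lotteries, with values and transfers replaced by their expectations (assumed finite) and efficiency required almost surely.

Call agent $i$ \emph{indispensable} at $\bk$ if $\kappa_i\ne\pool$. Given a chain $\lbot=c_0\llt\dots\llt c_m=k_i$, say that step $s$ \emph{counts} if $c_s\vee\kappa_i\ne c_{s-1}\vee\kappa_i$. Maximizing over such chains, define
\[
d_i(\bk):=\max\#\{s:s\text{ counts}\},\qquad \rho_i(\bk):=\max\sum_{s\text{ counts}}B(c_s\vee\kappa_i).
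\]
Both vanish if $i$ is dispensable. Otherwise $d_i(\bk)\ge1$ and $\rho_i(\bk)\ge B(\pool)$. If $L$ is the lattice of subsets of a set, then $d_i(\bk)=|k_i\setminus\kappa_i|$.

By~\eqref{eq:A1} and~\eqref{eq:A2}, the truthful strategy is hindsight dominant in a plain mechanism provided that
\begin{equation}\label{eq:mono}
a_i(\bk)-a_i(\bk')\ \ge\ B(\pool)\,\mathbf 1_{\{\pool'\ne\pool\}}\qquad\text{whenever }\bk'=(k_i',\bk_{-i}),\ k_i'\llt k_i .
\end{equation}
Appending the step from $k_i'$ to $k_i$ to a chain shows that $\rho_i(\bk)$ and $d_i(\bk)B(\pool)$ both satisfy~\eqref{eq:mono}.

The next lemma shows that the rents $\rho_i$ are unavoidable, for all agents at once. It uses only the \emph{project environment} of $(L,B)$. There $X^\ell=\{0,1\}$, the space $T_i^\ell$ consists of all functions $t_i:L(\ell)\to\mathbb R$ with $|t_i(c)|\le B(c)$, and projections are restrictions. Values are $v_i(1,t_i)=t_i(\ell)^+$ and $v_i(0,t_i)=(-t_i(\ell))^+$. Thus $t_i(\ell)$ is the net value of the project at level $\ell$.

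\begin{lemma}\label{lem:rent}
Let $F$ be efficient and hindsight incentive compatible on the project environments of $\K$. There are numbers $\varphi_i(\bk_{-i})$, depending only on $\bk_{-i}$ and the restriction of $(L,B)$ to $L(\kappa_i)$, with the following property. For each $(L,B)\in\K$ and $\bk\in L^I$ there is a profile $\bm t$ such that
\[
F_i(\bk,\bm t)\ge\rho_i(\bk)-\varphi_i(\bk_{-i})\qquad\text{for all }i\in I.
\]
If $F$ always gives every agent nonnegative utility, one can take $\varphi_i=0$.
\end{lemma}

\begin{proof}
Call a profile at level $\ell$ \emph{extreme} if all agents have the same type $\theta$, and $\theta(c)=\pm B(c)$ for each $c\lle\ell$. There are finitely many such profiles. Let $-\varphi_i(\bk_{-i})$ be the minimum of $F_i((\lbot,\bk_{-i}),\cdot)$ over the extreme profiles at level $\kappa_i$. By locality, it depends only on the stated data.

Fix $\bk$ and put $\ell=\pool$. For each $i$, take a chain attaining $\rho_i(\bk)$, and let $\Gamma_i$ be the set of its joins with $\kappa_i$. This is a chain with top $\ell$. For $i\ne j$, any element of $\Gamma_i\cap\Gamma_j$ lies above $\kappa_i\vee\kappa_j=\ell$. So these chains meet only at $\ell$. We can therefore choose signs $\eta(c)\in\{-1,1\}$, $c\lle\ell$, with $\eta(\ell)=1$, that alternate along every $\Gamma_i$. Let $\bm t$ be the extreme profile with $\theta(c)=\eta(c)B(c)$. At its restriction to level $c$, the unique efficient outcome is $x(c)=(1+\eta(c))/2$.

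Fix $i$, with chain $c_0,\dots,c_m$. Let $\pi_s$ be her transfer at the awareness profile $(c_s,\bk_{-i})$ and the corresponding restriction of $\bm t$. Put $c=c_s\vee\kappa_i$ and $c'=c_{s-1}\vee\kappa_i$. If $c=c'$, the two outcomes agree, and~\eqref{eq:IC} gives $\pi_s\ge\pi_{s-1}$.

If $c\ne c'$, then $x(c')=1-x(c)$. For $0\le\beta<B(c)$, let $\theta'$ be the restriction of $\theta$ to $L(c)$, altered only by setting $\theta'(c)=-\eta(c)\beta$. If agent $i$ has type $\theta'$, the net values sum to $\eta(c)((n-1)B(c)-\beta)$, so the outcome is still $x(c)$. Let $\pi'$ be her transfer. Type $\theta$ can imitate $\theta'$, so $\pi_s\ge\pi'$. Type $\theta'$ prefers $x(c')$ to $x(c)$ by $\beta$, and she can obtain $x(c')$ and $\pi_{s-1}$ by disclosing only $c_{s-1}$. So $\pi'\ge\pi_{s-1}+\beta$. Letting $\beta\uparrow B(c)$ gives $\pi_s\ge\pi_{s-1}+B(c)$.

Summing over $s$ yields $F_i(\bk,\bm t)=\pi_m\ge\rho_i(\bk)+\pi_0$, and $\pi_0\ge-\varphi_i(\bk_{-i})$. For the last claim, consider $(\lbot,\bk_{-i})$ and change agent $i$'s net value at $\kappa_i$ to zero. The outcome is unchanged and worth zero to her, so her transfer is nonnegative. Type $\theta$ can imitate this type, so $\pi_0\ge0$.
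\end{proof}

The transfers $a_i=\rho_i(\bk)-\varphi_i(\bk_{-i})$ are local and satisfy~\eqref{eq:mono}. Hence every efficient, hindsight incentive compatible $F$ is matched by a plain mechanism whose worst-case deficit is no larger, at every $(L,B)\in\K$ and every $\bk$.

\begin{definition}
Stakes are \emph{foreseeable} in $\K$ if there is a local real-valued function $\psi$ of levels such that
\begin{equation}\label{eq:fore}
B(\pool)\le\max_{j\in I}\psi(\kappa_j)\qquad\text{for all }(L,B)\in\K\text{ and }\bk\in L^I .
\end{equation}
\end{definition}

\begin{theorem}\label{thm:deficit}
For every class $\K$, the following are equivalent.
\begin{enumerate}
\item[(a)] Some efficient, hindsight incentive compatible social choice function has no deficit.
\item[(b)] Stakes are foreseeable in $\K$.
\item[(c)] In some plain, budget neutral disclosure mechanism, the truthful strategy is hindsight dominant, and concealment is strictly worse in every scenario.
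\end{enumerate}
\end{theorem}

\begin{proof}
Since Clarke transfers are nonpositive, (c) implies (a).

Assume (a). Lemma~\ref{lem:rent} gives $\sum_i\rho_i(\bk)\le\sum_i\varphi_i(\bk_{-i})$ for all $\bk$. Let $\psi(c)$ be the largest of $B(c)$ and the finitely many numbers $n\varphi_i(\bk_{-i})$ with $i\in I$ and $\kappa_i=c$. This function is local. If nobody is indispensable at $\bk$, then $B(\pool)=B(\kappa_j)\le\psi(\kappa_j)$ for any $j$. Otherwise,
\[
B(\pool)\le\sum_i\rho_i(\bk)\le\sum_i\varphi_i(\bk_{-i})\le\max_i\psi(\kappa_i).
\]
This proves (b).

Assume (b). Let $\Psi(\ell)$ be the least nonnegative integer that exceeds $\psi(c)$ for all $c\lle\ell$. It is local and weakly increasing. Define
\begin{equation}\label{eq:quad}
e_j:=\Psi(\kappa_j)+\sum_{m\ne j}h(k_m),\qquad H(s,u):=(s-u)\max\{s,u\},\qquad a_i:=\sum_{j\ne i}H(e_j,e_i).
\end{equation}
The $a_i$ are local, and they sum to zero because $H$ is antisymmetric. For integers $s\ge1$ and $u\ge0$,
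\[
H(s,u)-H(s-1,u)=\begin{cases}u&\text{if }s\le u,\\ 2s-1-u&\text{if }s>u.\end{cases}
\]
In both cases this is at least $\max\{s,u\}$. Now let agent $i$ lower $k_i$. Then $e_i$ is unchanged, and each of the other nonnegative integers $e_j$ falls by at least one. With the $e$'s evaluated at the original profile $\bk$, her transfer $a_i$ therefore falls by at least
\[
\sum_{j\ne i}\max\{e_j,e_i\}\ \ge\ \max_{j\in I}e_j\ >\ \max_{j\in I}\psi(\kappa_j)\ \ge\ B(\pool).
\]
By~\eqref{eq:A1} and~\eqref{eq:A2}, $w_i$ rises by at most $B(\pool)$. This proves (c).
\end{proof}

A bound on all stakes that is known in advance gives~\eqref{eq:fore} with a constant $\psi$. The next corollary covers two settings without such a bound. The \emph{breadth} of $L$ is the largest size of a subset in which no element lies below the join of the others. Subsets of such a set have the same property. So a profile at which all agents are indispensable exists if and only if $n$ is at most the breadth. Chains have breadth at most one, and the lattice of subsets of $A$ has breadth $|A|$.

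\begin{corollary}\label{cor:breadth}
\begin{enumerate}
\item[(i)] Fix $L$, and let $\K$ contain $(L,B)$ for every $B$. Then (a)--(c) hold if and only if $n$ exceeds the breadth of $L$.
\item[(ii)] Fix $q\ge1$. Let $\K$ consist of the lattices of subsets of finite sets, with all $B$ of the form $B(\ell)=\sum_{S\subseteq\ell,\,|S|\le q}\beta_S$, where $\beta_S\ge0$ and $\beta_\emptyset>0$. Then (a)--(c) hold if and only if $n>q$.
\end{enumerate}
\end{corollary}

\begin{proof}
(i) If $n$ exceeds the breadth, some $\kappa_j$ always equals $\pool$, so $\psi=B$ works. Otherwise, take $\bk$ at which all are indispensable. Put $D:=\bigcup_jL(\kappa_j)$, which is closed downward and does not contain $\pool$. For $K\ge1$, let $B_K$ equal $1$ on $D$ and $K$ elsewhere. By locality, the right side of~\eqref{eq:fore} is independent of $K$. The left side equals $K$, so~\eqref{eq:fore} fails for large $K$.

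(ii) Let $n>q$. Any $S\subseteq\pool$ with $|S|\le q$ is covered by at most $q$ of the sets $k_i$, so it is contained in some $\kappa_j$. Thus $B(\pool)\le\sum_jB(\kappa_j)$, and $\psi=nB$ works. If $n\le q$, take the subsets of $I$, with $k_i=\{i\}$, $\beta_\emptyset=1$, $\beta_I=K$, and all other coefficients zero. Again~\eqref{eq:fore} fails for large $K$.
\end{proof}

Itemized costs that simply add up correspond to $q=1$. For them, belief-free implementation without deficit is possible with any $n\ge2$.

\subsection{The Smallest Deficit}

In this subsection $L$ is fixed and every $B$ is possible. The \emph{sharing mechanism} is the plain mechanism that pays $d_i(\bk)B(\pool)$ to each indispensable agent. The dispensable agents, if there are any, split the total equally. Otherwise the designer pays.

\begin{theorem}\label{thm:least}
In the sharing mechanism, the truthful strategy is hindsight dominant. At any $\bk$ with a dispensable agent, the awareness transfers sum to zero and there is no deficit. At any other $\bk$, the deficit is at most
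\[
B(\pool)\sum_{i\in I}d_i(\bk).
\]
At each such $\bk$ this is optimal: no efficient, hindsight incentive compatible social choice function keeps the deficit at most $\delta B(\pool)$ in all environments, for any $\delta<\sum_id_i(\bk)$.
\end{theorem}

\begin{proof}
The budget statements follow from $p_i\le0$. We verify~\eqref{eq:mono}. Suppose $i$ is indispensable at $\bk$. Then $a_i(\bk)=d_i(\bk)B(\pool)$, while $a_i(\bk')\le d_i(\bk')B(\pool')$ in any case. These expressions satisfy~\eqref{eq:mono}, as noted above.

Suppose $i$ is dispensable at $\bk$. Then $\pool'=\pool$, and $i$ is dispensable at $\bk'$. For $j\ne i$, the join $\kappa_j'$ at $\bk'$ satisfies $\kappa_j'\lle\kappa_j$. Any step of a chain for $j$ that counts at $\bk$ therefore counts at $\bk'$, so $d_j(\bk')\ge d_j(\bk)$. At $\bk'$, a weakly larger total is thus split among weakly fewer agents, and $a_i(\bk')\le a_i(\bk)$.

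For optimality, take $D$ and $B_K$ as in the proof of Corollary~\ref{cor:breadth}(i). A level $c$ strictly above $\kappa_i$ is not in $L(\kappa_i)$. Nor is it in $L(\kappa_j)$ for $j\ne i$, because $k_j\lle c$ and $j$ is indispensable. So every step that counts has weight $K$, and $\rho_i(\bk)=Kd_i(\bk)$. By Lemma~\ref{lem:rent}, some type profile has a deficit of at least $K\sum_id_i(\bk)-\sum_i\varphi_i(\bk_{-i})$. The last sum is independent of $K$, and $B_K(\pool)=K$. Let $K\to\infty$.
\end{proof}

One might try to avoid the deficit by giving up a little efficiency. That does not help. At the levels concerned, the decision would have to ignore the agents' values altogether.

\begin{proposition}\label{prop:const}
Let $F$ be hindsight incentive compatible and have no deficit. It may be random and inefficient. Let all agents be indispensable at $\bk$, and let $i\in I$. In every project environment, the probability of the project at $((\lbot,\bk_{-i}),\bm t)$ does not depend on the net values $(t_m(\kappa_i))_{m\in I}$.
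\end{proposition}

\begin{proof}
Fix $j\ne i$ and $y\in\mathbb R$, and put $\ell=\pool$. Outside $D=\bigcup_mL(\kappa_m)$, replace $B$ by a constant larger than $|y|$ and $\max B$. By locality, this does not change $F$ at any $(\lbot,\bk_{-m})$. Extend $\bm t$ to level $\ell$ by zeros, except that $t_i(\ell)=y$ and $t_j(\ell)=-y$.

Let $x_m$ and $\pi_m$ be the probability of the project and the transfer to $m$ at $(\lbot,\bk_{-m})$ and the restriction of this profile to $L(\kappa_m)$. They are independent of $y$. Let $x$ be the probability of the project at $\bk$. By~\eqref{eq:IC}, agent $m$'s transfer at $\bk$ is at least $\pi_m+(x_m-x)t_m(\ell)$. Summing and using no deficit gives
\[
0\ge\sum_m\pi_m+y(x_i-x_j).
\]
Since $y$ is arbitrary, $x_i=x_j$. Finally, $\kappa_i\notin L(\kappa_j)$, because $k_j\lle\kappa_i$ and $j$ is indispensable. So $x_j$ does not depend on the values at $\kappa_i$.
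\end{proof}

\section{Participation Constraints}\label{sec:pc}

Suppose that values are nonnegative and the outside option is zero. \citet{PS2025a} show that an agent expects nonnegative utility from truthful play in every case that she can describe at the outset. Our mechanisms keep this guarantee. We also find what it costs to extend it, together with hindsight dominance, to all scenarios.

\begin{proposition}\label{prop:pc}
\begin{enumerate}
\item[(i)] Consider the insured mechanism, the mechanism~\eqref{eq:quad}, or the sharing mechanism. If all agents are truthful and $\ell_j\lle\ell_i$ for all $j$, then agent $i$'s utility is nonnegative.
\item[(ii)] In the plain mechanism with $a_i=\rho_i$, the truthful strategy is hindsight dominant and yields nonnegative utility in every scenario. The deficit is at most $\sum_i\rho_i(\bk)$. Any efficient, hindsight incentive compatible social choice function that always gives nonnegative utilities has at least this deficit at some type profile of the project environment, for every $(L,B)\in\K$ and $\bk$.
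\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:adm}, a truthful agent has $w_i\ge0$. For (i) it thus suffices to show that $a_i\ge0$. In the insured mechanism, $z_j=h(\ell_j)+M(\ell_j)\le z_i$ for all $j$, and $h(\ell_i)\ge h(\ell_m)$ for all $m$. Hence $q_i\le z_i$. In~\eqref{eq:quad}, $\kappa_i\lle\ell_i=\kappa_j$ and $h(\ell_i)\ge h(\ell_j)$ for $j\ne i$, so $e_j\ge e_i$. In the sharing mechanism, all $j\ne i$ are dispensable, so $i$ pays nothing.

For (ii), $\rho_i$ is nonnegative and satisfies~\eqref{eq:mono}, and $p_i\le0$. The lower bound is the last statement of Lemma~\ref{lem:rent}.
\end{proof}

\section{Discussion}\label{sec:disc}

Efficiency of $f_0$ plays no role in parts (i)--(iv) of Theorem~\ref{thm:main}. Suppose $B$ bounds the stakes and a rule satisfies~\eqref{eq:A1}. Subtract $\sup_{s_i}p_i(s_i,\bm s_{-i})$, which is finite by~\eqref{eq:A1}, from $p_i$. Transfers are then nonpositive and truthful payoffs are at least $\inf_xv_i(x,t_i)$, so~\eqref{eq:A2} holds. Thus every outcome function that is implementable in dominant strategies at each fixed level can be implemented under pooled awareness, without deficit, when agents are aware of their unawareness.

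The results have limitations. The insured mechanism relies on beliefs for the choice of limits. By Theorem~\ref{thm:deficit}, some such reliance is unavoidable when stakes are not foreseeable. For conjectures with a finite mean but an infinite second moment, concealment is still never optimal, but a best limit need not exist. A high limit costs its holder little and can be expensive for others, so the mechanism is not protected against spite or collusion. Finally, we keep the assumption of \citet{PS2025a} that an agent learns her elaborated type at no cost. How insurance for disclosure interacts with costly learning remains open.

\end{document}
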